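\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\popular}{\textsc{Popular Matching}}
\newcommand{\sat}{\textsc{3-SAT}}

\begin{document}

\title{A Short Proof that Popular Matching in the\\ Roommates Setting is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \popular\ problem, every vertex of a graph ranks its neighbors strictly, and we ask for a matching that loses no head-to-head vote against another matching. Gupta, Misra, Saurabh and Zehavi, and independently Faenza, Kavitha, Powers and Zhang, proved that this problem is NP-complete. We give a short and elementary proof. It is a direct reduction from \sat\ in which a variable becomes a single edge and a clause becomes a prism on six vertices. Both directions are proved by counting votes, with no use of the structure theory of popular matchings.
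\end{abstract}

\section{Introduction}\label{sec:intro}

When people with preferences over one another are to be paired up, two proposed pairings can be compared by a vote. A pairing that never loses such a vote is called \emph{popular}.

Formally, an instance of \popular\ in the roommates setting is a simple graph, not necessarily bipartite, in which each vertex has a strict ranking of its neighbors, called its \emph{preference list}. A vertex \emph{prefers} a matching $N$ to a matching $M$ if it has a better partner in $N$ than in $M$, where any partner is better than none. Let $\Delta(N,M)$ be the number of vertices that prefer $N$ to $M$, minus the number that prefer $M$ to $N$. The matching $M$ is \emph{popular} if $\Delta(N,M)\le 0$ for every matching $N$. The task is to decide whether the instance has a popular matching.

\medskip\noindent
{\bf History of the problem and our result.}
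Popular matchings were introduced by G\"ardenfors~\cite{Gar75}. Stable matchings are popular~\cite{Gar75,Chu00}, so every bipartite instance has a popular matching~\cite{GS62}. The complexity of the general case was open until 2018, when Gupta, Misra, Saurabh and Zehavi~\cite{GMSZ} and, independently, Faenza, Kavitha, Powers and Zhang~\cite{FKPZ} (see also~\cite{Kav18b}) established the following.

\begin{theorem}\label{thm:main}
\popular\ is NP-complete.
\end{theorem}

Gupta et al.\ go from \sat\ to a partitioned variant of \textsc{Vertex Cover} and then apply three gadgets. A formula with $n$ variables and $m$ clauses becomes a graph on $12n+24m$ vertices, and popularity is verified through the characterization by forbidden alternating paths and cycles due to Huang and Kavitha~\cite{HK13}. Faenza et al.\ start from \textsc{1-in-3 SAT} and analyze their instance with linear programming duality.

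The simplest earlier proof that we know is by Cseh, Faenza, Kavitha and Powers~\cite[Sections 5.1 and 5.3]{CFKP}. It first shows that it is NP-hard to decide whether a bipartite instance has a matching that is both stable and \emph{dominant} (popular, and more popular than every larger matching). It then modifies the bipartite instance into a roommates instance. The analysis uses the characterization of~\cite{HK13} together with further results on popular and dominant matchings.

We prove Theorem~\ref{thm:main} by a single reduction that has $2n+6m$ vertices and is specified by three types of preference lists. Its correctness follows from the definition of popularity alone. The forward direction is one counting argument, and the reverse direction consists of four explicit exchanges of edges. No intermediate problem, alternating paths or dual certificates are needed.

\medskip\noindent
{\bf Our method.}
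We take the graph of the textbook reduction from \sat\ to \textsc{Vertex Cover}~\cite{GJ79}, which has an edge for each variable and a triangle for each clause, and extend each triangle to a prism. In a popular matching, every prism selects one literal of its clause. The prism can gain two votes by taking this literal away from its negation, but breaking the variable edge costs two votes. Two prisms that select opposite literals share this cost, and together they defeat the matching.

Several ingredients come from earlier work. Triangles with cyclic preferences go back to Gale and Shapley~\cite{GS62}. Gupta et al.\ use two of them in their cyclically symmetric, twelve-vertex Triple Selector, the closest relative of our prism. The idea of detecting a conflict between two gadgets through an edge whose endpoints rank each other first is due to Kavitha~\cite{Kav18a}, and is also used in~\cite{GMSZ}. The step of discarding edges that both endpoints vote against is from~\cite{HK13}. Our contribution is the choice of preferences on the prism, which allows Kavitha's edge to serve as the entire variable gadget, and the direct count that this makes possible.

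\medskip\noindent
{\bf Related results.}
Cseh and Kavitha~\cite{CK21} showed that the problem stays NP-complete on complete graphs of even order, whereas it is solvable in polynomial time on complete graphs of odd order. The latter fact extends to graphs of odd order in which each vertex has a bounded number of non-neighbors~\cite{BCKM}. For general graphs, Kavitha~\cite{Kav19} gave an algorithm with single-exponential running time.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We write $uv$ for the edge $\{u,v\}$, and $M(v)$ for the partner of $v$ in a matching $M$. A matching is \emph{perfect} if it matches every vertex. Preference lists are written from best to worst. When $M$ is replaced by $N$, a vertex \emph{gains} if it prefers $N$, and \emph{loses} if it prefers $M$.

Let $F$ be a set of pairwise disjoint edges. To \emph{insert} $F$ into $M$ means to delete from $M$ all edges that share a vertex with an edge of $F$, and then to add $F$. Only the endpoints of the edges in $F$ and their partners in $M$ can gain or lose by this operation.

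An instance of \sat\ is a conjunction of clauses $\ell_1\vee\ell_2\vee\ell_3$, where each \emph{literal} $\ell_i$ is a variable or a negated variable. Deciding whether it is satisfiable is NP-complete~\cite{GJ79}. The negation of a literal $\ell$ is denoted by $\bar\ell$.

\paragraph{Known facts about popular matchings.}
We use two standard facts. The first places \popular\ in NP, and we recall its proof in Appendix~\ref{app:np}.

\begin{proposition}[\cite{BIM10}]\label{prop:np}
One can test in polynomial time whether a given matching is popular.
\end{proposition}

\begin{observation}\label{obs:first}
If $v$ is the first choice of some vertex $u$, then every popular matching matches~$v$.
\end{observation}

\begin{proof}
If $v$ is unmatched, insert $uv$. Both $u$ and $v$ gain, and only the former partner of $u$, if there is one, loses.
\end{proof}

\section{Reducing \sat\ to \popular}\label{sec:reduction}

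Given an instance $\varphi$ of \sat, we build a graph $H$ with preference lists from two gadgets.

\subsection{Variable Edge}

For each variable $x$, the two literals $x$ and $\bar x$ are vertices of $H$, joined by a \emph{variable edge}. Each literal ranks its negation first. Its other neighbors, defined next, follow in any order.

\subsection{Clause Prism}

Each clause $\ell_1\vee\ell_2\vee\ell_3$ has six vertices of its own, $a_1,a_2,a_3,b_1,b_2,b_3$, which form its \emph{prism}. With indices taken modulo $3$, their neighbors and preferences are
\begin{align*}
a_i&:\quad a_{i+1}\ \succ\ a_{i-1}\ \succ\ b_i,\\
b_i&:\quad b_{i+1}\ \succ\ a_i\ \succ\ \ell_i\ \succ\ b_{i-1}.
\end{align*}
Thus the triangles $a_1a_2a_3$ and $b_1b_2b_3$ are joined by the edges $a_ib_i$, and $b_i$ is adjacent to the literal $\ell_i$ (see Fig.~\ref{fig:prism}). The graph $H$ has no other vertices or edges, and it can be built in polynomial time.

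A cyclic shift of the indices of one clause, applied to the $a_i$, $b_i$ and $\ell_i$ together, leaves these lists unchanged. We say that the clause \emph{selects} the literal $\ell$ in a matching $M$ if, after a suitable shift,
\begin{equation}\label{eq:select}
\ell_3=\ell\qquad\text{and}\qquad a_1b_1,\ a_2a_3,\ b_2b_3\in M.
\end{equation}

\begin{figure}[t]\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
\foreach \k/\ang in {1/90,2/210,3/330}{
  \node (a\k) at (\ang:0.8) {$a_{\k}$};
  \node (b\k) at (\ang:2.2) {$b_{\k}$};
}
\node (l1) at (1.4,2.2) {$\ell_1$};
\node (n1) at (2.8,2.2) {$\bar\ell_1$};
\node (l2) at (-3.3,-1.1) {$\ell_2$};
\node (n2) at (-4.7,-1.1) {$\bar\ell_2$};
\node (l3) at (3.3,-1.1) {$\ell_3$};
\node (n3) at (4.7,-1.1) {$\bar\ell_3$};
\draw (a1)--(a2) (a1)--(a3) (b1)--(b2) (b1)--(b3) (a2)--(b2) (a3)--(b3)
      (b1)--(l1) (b2)--(l2) (b3)--(l3);
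\draw[line width=2.2pt] (a1)--(b1) (a2)--(a3) (b2)--(b3)
      (l1)--(n1) (l2)--(n2) (l3)--(n3);
\end{tikzpicture}
\caption{A prism and the variable edges of its literals. In the bold matching, the clause selects $\ell_3$.}\label{fig:prism}
\end{figure}

\paragraph{Intuition.}
Insert $a_1a_3$, $b_1b_2$ and $b_3\ell_3$ into the matching of Fig.~\ref{fig:prism}. Then $a_1,a_3,b_1,b_3$ gain and $a_2,b_2,\ell_3,\bar\ell_3$ lose, so the vote is tied. Another clause that selects $\ell_3$ cannot make the same move, because $\ell_3$ is now taken. A clause that selects $\bar\ell_3$ can, and it breaks the tie.

\section{Correctness}\label{sec:correctness}

We show that $\varphi$ is satisfiable if and only if $H$ has a popular matching. With Proposition~\ref{prop:np}, this proves Theorem~\ref{thm:main}.

\subsection{Forward Direction}

\paragraph{Construction of $M$.}
Fix a satisfying assignment, and shift the indices of each clause so that its literal $\ell_3$ is true. Let $M$ be the perfect matching that consists of all variable edges and the edges $a_1b_1,a_2a_3,b_2b_3$ of every prism. Each literal has its first choice in $M$. The lists within a prism are as follows, with the partners in $M$ boxed.
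\[
\begin{array}{l@{\qquad\qquad}l}
a_1:\ a_2\succ a_3\succ\boxed{b_1} & b_1:\ b_2\succ\boxed{a_1}\succ\ell_1\succ b_3\\[4pt]
a_2:\ \boxed{a_3}\succ a_1\succ b_2 & b_2:\ \boxed{b_3}\succ a_2\succ\ell_2\succ b_1\\[4pt]
a_3:\ a_1\succ\boxed{a_2}\succ b_3 & b_3:\ b_1\succ a_3\succ\ell_3\succ\boxed{b_2}
\end{array}
\]
We read off two properties.
\begin{enumerate}
\item[(i)] The edges $a_1a_3$ are the only edges of $H$ whose endpoints both prefer each other to their partners in $M$.
\item[(ii)] For each of the edges $a_2b_2$, $b_1\ell_1$ and $b_2\ell_2$, both endpoints prefer their partners in $M$ to each other.
\end{enumerate}

\begin{lemma}\label{lem:forward}
The matching $M$ is popular.
\end{lemma}

\begin{proof}
Let $N$ be any matching. Deleting from $N$ an edge listed in (ii) changes no vote, since its endpoints lose either way. So we may assume that $N$ contains no such edge.

Call a prism \emph{active} if its edge $a_1a_3$ is in $N$. By (i), the endpoints of this edge contribute $2$ to $\Delta(N,M)$, and the endpoints of any other edge of $N$ together contribute at most $0$. Call a vertex \emph{free} if $N$ does not match it. As $M$ is perfect, each free vertex contributes $-1$. Hence
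\[
\Delta(N,M)\ \le\ 2\cdot\#\{\text{active prisms}\}-\#\{\text{free vertices}\}.
\]
It suffices to assign two free vertices to each active prism, using no vertex twice.

Consider an active prism. Its vertex $a_2$ is free, because $a_1a_3\in N$ and $a_2b_2\notin N$. This is the first vertex we assign. If some $b_i$ is free, it is the second.

Otherwise, by parity, $N$ matches some $b_i$ outside the triangle $b_1b_2b_3$. None of $a_1,a_2,a_3$ is its partner, and $b_1\ell_1,b_2\ell_2\notin N$, so $b_3\ell_3\in N$. The literal $\bar\ell_3$ is false, so it occurs only in positions $1$ and $2$ of clauses. All its edges to prisms are therefore listed in (ii), and its remaining neighbor $\ell_3$ is taken. Thus $\bar\ell_3$ is free, and we assign it as the second vertex.

A prism vertex can be assigned only to its own prism, and a literal $\bar\ell$ only to the prism that contains $N(\ell)$. So no vertex is used twice, and $\Delta(N,M)\le0$.
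\end{proof}

\subsection{Reverse Direction}

Now let $M$ be any popular matching in $H$. Every vertex is a first choice: $a_i$ of $a_{i-1}$, $b_i$ of $b_{i-1}$, and a literal of its negation. By Observation~\ref{obs:first}, $M$ is perfect.

\begin{lemma}\label{lem:select}
Every clause selects a literal in $M$, and $M$ contains every variable edge.
\end{lemma}

\begin{proof}
Consider a clause. By parity, $M$ matches some $a_i$ outside the triangle $a_1a_2a_3$, so after a shift we have $a_1b_1\in M$. The partner of $b_2$ is then $a_2$, $\ell_2$ or $b_3$.
\begin{itemize}
\item If $a_2b_2\in M$, insert $a_1a_2$ and $b_1b_2$. The three vertices $a_1,a_2,b_1$ gain, and only $b_2$ loses.
\item If $b_2\ell_2\in M$, insert $a_1a_3$, $b_1b_2$ and $\ell_2\bar\ell_2$. Five vertices gain: $a_1$ leaves its last choice, and $a_3,b_1,\ell_2,\bar\ell_2$ move to their first choices. At most three lose, namely $b_2$, $M(a_3)$ and $M(\bar\ell_2)$.
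\end{itemize}
Both cases contradict the popularity of $M$. Hence $b_2b_3\in M$, and the only partner left for $a_2$ is $a_3$. This gives~\eqref{eq:select}. Since every prism is matched within itself and $M$ is perfect, each literal is matched to its negation.
\end{proof}

\begin{lemma}\label{lem:consistent}
No two literals selected in $M$ are negations of each other.
\end{lemma}

\begin{proof}
Suppose that $\ell$ and $\bar\ell$ are both selected. By~\eqref{eq:select} a clause selects only one literal, so they are selected by two different clauses. Shift the indices of each as in~\eqref{eq:select}, and insert the edges $a_1a_3$, $b_1b_2$ and $b_3\ell_3$ of both clauses. In each of the two prisms, $a_1,a_3,b_1,b_3$ gain and $a_2,b_2$ lose. Since $\ell\bar\ell\in M$, the only other vertices affected are $\ell$ and $\bar\ell$. So eight vertices gain and six lose, a contradiction.
\end{proof}

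By Lemma~\ref{lem:consistent}, some truth assignment makes all selected literals true. By Lemma~\ref{lem:select}, it satisfies $\varphi$. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Remark.}
\sat\ remains NP-complete when every literal occurs exactly twice~\cite{BKS03}. For such formulas $H$ has maximum degree four, so Theorem~\ref{thm:main} holds even when all preference lists have length at most four.

\appendix
\section{Proof of Proposition~\ref{prop:np}}\label{app:np}

Fix a matching $M$. Let $\chi(u)=1$ if $M$ matches $u$, and $\chi(u)=0$ otherwise. For an edge $uv$, let $s(u,v)$ be $1$, $0$ or $-1$ according to whether $u$ finds $v$ better than, the same as, or worse than its status in $M$. Give the edge the weight
\[
w(uv)=s(u,v)+s(v,u)+\chi(u)+\chi(v).
\]
For any matching $N$, a vertex $u$ contributes $s(u,N(u))$ to $\Delta(N,M)$ if $N$ matches it, and $-\chi(u)$ otherwise. Summing over all vertices gives $\Delta(N,M)=w(N)-2|M|$. Hence $M$ is popular if and only if no matching has weight greater than $2|M|$. This can be checked in polynomial time by computing a maximum weight matching~\cite{Edm65}. \qed

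\end{document}
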